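\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Vanishing viscosity for a planning problem]
{A short proof of the vanishing viscosity limit for a mean field
planning problem between two Dirac masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lions and Souganidis proved that a viscous mean field game, which arises in
the large deviations of the KPZ equation, converges to a first-order planning
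problem joining two Dirac masses. We give a short proof of their theorem.
The optimal density is compared with its own translates, and this turns
$L^2$ convergence of the densities into locally uniform convergence of the
potentials. The proof also gives the sharp relation between the two small
parameters of the problem.
\end{abstract}
\maketitle

\section{Introduction}

We revisit the problem of carrying a Dirac mass back to itself at the least
kinetic and congestion cost, together with its approximation by a problem
with small diffusion. Both problems come from the weak-noise theory of the
$1+1$ KPZ equation.

Let $Q=\R\times(0,1)$ and let $\dirac$ be the unit mass at the origin. For
$\ep\ge0$, the class $\cB_\ep$ consists of the pairs $(m,\alpha)$ such that
$m\in C([0,1];\cP)\cap L^2(Q)$, $\iint m\alpha^2<\infty$ and
\begin{equation}\label{FP}
\pt_t m+\ep\pt_x^2m+\pt_x(m\alpha)=0\ \text{ in }\mathcal D'(Q),
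\qquad m(\cdot,1)=\dirac .
\end{equation}
The energies are
\[
J(m,\alpha)=\frac12\iint(m^2+m\alpha^2),\qquad
J_\eta(m,\alpha)=J(m,\alpha)+\int_\R\frac{x^2}{2\eta}\,m(dx,0),
\]
and, for $\ep,\eta\in(0,1]$, the two variational problems are
\[
I_{\ep,\eta}=\inf_{\cB_\ep}J_\eta
\qquad\text{and}\qquad
\ol I=\inf\{J(m,\alpha):(m,\alpha)\in\cB_0,\ m(\cdot,0)=\dirac\}.
\]
Their Euler--Lagrange systems, posed in $Q$, are
\begin{equation}\label{visc}
\begin{cases}
\pt_tu-\ep\pt_x^2u+\frac12(\pt_xu)^2=\rho, & u(x,0)=x^2/2\eta,\\[1mm]
\pt_t\rho+\ep\pt_x^2\rho+\pt_x(\rho\,\pt_xu)=0, & \rho(\cdot,1)=\dirac,
\end{cases}
\end{equation}
and
\begin{equation}\label{plan}
\begin{cases}
\pt_t\ol u+\frac12(\pt_x\ol u)^2=\ol\rho, & \ol u(0,0)=0,\\[1mm]
\pt_t\ol\rho+\pt_x(\ol\rho\,\pt_x\ol u)=0, &
\ol\rho(\cdot,0)=\ol\rho(\cdot,1)=\dirac .
\end{cases}
\end{equation}

A solution of \eqref{visc} is a pair in $C(\ol Q)\times C([0,1];\cP)$ which
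is classical in $Q$ and has $u$ bounded below. There is exactly one, and we
denote it by $(u_{\ep,\eta},\rho_{\ep,\eta})$. Well-posedness is taken as
known in \cite{LS}; a proof is included in the appendix. The pair
$(\ol u,\ol\rho)$ is the explicit solution of \eqref{plan} used in
\cite{LS}, which we write down in section~\ref{s:plan}.

We prove the following form of the theorem of Lions and Souganidis.

\begin{thm}\label{main}
Let $\lambda_{\ep,\eta}=\ep\log(1+1/\eta)$. As $\ep,\eta\to0$, with no
relation imposed between them,
\begin{itemize}
\item[(i)] $u_{\ep,\eta}-\lambda_{\ep,\eta}\to\ol u$ locally uniformly in
$\R\times(0,1]$, $\rho_{\ep,\eta}\to\ol\rho$ in $L^2(Q)$ and in
$L^1((0,1);L^\infty(\R))$, and $\pt_xu_{\ep,\eta}\to\pt_x\ol u$ in
$L^2_{\rm loc}(\R\times(0,1])$;
\item[(ii)] $I_{\ep,\eta}-\lambda_{\ep,\eta}\to\ol I=\frac3{10}(3\pi)^{2/3}$.
\end{itemize}
If in addition $\ep\log\eta\to0$, that is, $\lambda_{\ep,\eta}\to0$, then
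\begin{itemize}
\item[(iii)] $\sqrt{\rho_{\ep,\eta}}\,\pt_xu_{\ep,\eta}\to
\sqrt{\ol\rho}\,\pt_x\ol u$ in $L^2(Q)$.
\end{itemize}
\end{thm}

Theorem~1.1 of \cite{LS} assumes that $\ep(-\log\eta)^\kappa\to0$ for some
$\kappa>1$. Then $\lambda_{\ep,\eta}\to0$, so all of its conclusions are
contained in Theorem~\ref{main}. Parts (i) and (ii) also show that
$\ep\log\eta\to0$ is necessary for $u_{\ep,\eta}\to\ol u$ and for
$I_{\ep,\eta}\to\ol I$.

The main difficulty is the convergence of the potentials. Convexity controls
$\rho_{\ep,\eta}-\ol\rho$ in $L^2(Q)$, but the potential depends on integrals
of the density along curves, and these are not continuous in $L^2(Q)$. We
bridge this gap with the inequality
\begin{equation}\label{key}
\Big(\int_0^1\|(\rho_{\ep,\eta}-\ol\rho)(\cdot,t)\|_{L^\infty(\R)}\,dt\Big)^2
\le4\pi\,\|\rho_{\ep,\eta}-\ol\rho\|_{L^2(Q)},
\end{equation}
which holds for all $\ep$ and $\eta$ and covers both singular times. It comes
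from translating the minimizer by a multiple of the width of the support of
$\ol\rho$. Because of \eqref{key}, we may replace $\rho_{\ep,\eta}$ by
$\ol\rho$ in the Hamilton--Jacobi equation. What is left is a classical
vanishing viscosity limit with a fixed source.

The explicit solution was found in the physics literature
\cite{KK,MKV,KMS}. The proof in \cite{LS} is by compactness. It requires
local $H^1$ and H\"older bounds for $u_{\ep,\eta}$, an analysis of the
initial layer, a uniqueness theorem for \eqref{plan}, and an intermediate
problem with $\ep=0$ and $\eta>0$. We need none of these. The other closely
related work is that of Lin and Tsai, who treat the dual problem with exact
narrow wedge data. In \cite{LT1} they obtain the limit of the values and, in
effect, $L^2$ convergence of the optimal sources. Our first step is a primal
version of that argument, and we use Varadhan's lemma as they do. In
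\cite{LT2} they point out that $L^2$ convergence alone does not give
convergence of the potentials, and they prove the latter from one-sided bounds
along geodesics and a H\"older estimate obtained by surgery on Brownian paths.
Inequality \eqref{key} takes the place of that analysis. For first-order
planning problems with a Dirac mass and other couplings, see \cite{CMP}.

The tools we combine are known. Obtaining Sobolev bounds by translating a
minimizer goes back to Brenier \cite{Br} and was developed for mean field
games in \cite{PS,GM,GMST}. In \cite[Section~3]{LS} a bound on
$\pt_x\rho_{\ep,\eta}$ away from $t=0$ and $t=1$ is derived by differentiating
the system, and the same identity is used for a time-integrated H\"older bound
near $t=1$. Our observation is that the translation may be chosen to vanish so
slowly at both ends that its reciprocal is integrable, and that this gives the
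stability estimate \eqref{key}. Adding a Brownian bridge to an inviscid
competitor is a usual device for Schr\"odinger problems; see \cite{BM}.
The last two steps of section~\ref{s:conv}, which concern the gradients,
follow \cite{LS}.

Section~\ref{s:plan} describes $(\ol u,\ol\rho)$. Section~\ref{s:est}
contains the estimates for \eqref{visc}, including \eqref{key}, and
section~\ref{s:conv} the proof of Theorem~\ref{main}. The results we quote are
textbook ones: the Feynman--Kac formula, interior regularity for the heat
equation, and the Laplace principle for Brownian motion.

\subsection*{Notation}
$\cP$ is the space of probability measures on $\R$ with the weak topology, and
$\iint$ is the integral over $Q$. We write
\[
\|f\|=\|f\|_{L^2(Q)}\qquad\text{and}\qquad
\|f\|_*=\int_0^1\|f(\cdot,t)\|_{L^\infty(\R)}\,dt .
\]
From now on $u,\rho,\lambda$ stand for
$u_{\ep,\eta},\rho_{\ep,\eta},\lambda_{\ep,\eta}$.

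\section{The planning problem}\label{s:plan}

\subsection*{The explicit solution}
Let $\Lambda=(8\pi^2/3)^{1/3}$ and let $\ell:[0,1]\to[0,\infty)$ be the cycloid
\[
\ell=\frac{1-\cos\theta}{\Lambda},\qquad t=\frac{\theta-\sin\theta}{2\pi},
\qquad 0\le\theta\le2\pi .
\]
It is smooth and positive in $(0,1)$ and symmetric about $1/2$. Near $t=0$,
$\ell$ is of order $t^{2/3}$ and $\dot\ell$ of order $t^{-1/3}$, so
$\ell\in H^1_0(0,1)$. Direct computation gives
\begin{equation}\label{ell}
\ddot\ell=-\frac3{2\ell^2},\qquad \int_0^1\frac{dt}{\ell}=\Lambda,\qquad
\int_0^1\dot\ell^2\,dt=-\int_0^1\ell\ddot\ell\,dt=\frac32\Lambda .
\end{equation}
Define
\[
\ol\rho=\frac3{4\ell}\Big(1-\frac{x^2}{\ell^2}\Big)_+
\qquad\text{and}\qquad
q(x,t)=\int_0^t\frac{3\,ds}{4\ell(s)}+\frac{\dot\ell(t)}{2\ell(t)}\,x^2 .
\]
By the equation for $\ell$,
\begin{equation}\label{q}
\pt_tq+\frac12(\pt_xq)^2=\frac3{4\ell}\Big(1-\frac{x^2}{\ell^2}\Big)\le\ol\rho
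\quad\text{in }Q,
\end{equation}
with equality for $|x|\le\ell(t)$. In that region we set $\ol u=q$, with the
limiting values $\ol u(0,0)=0$ and $\ol u(0,1)=\frac34\Lambda$.

Elsewhere $\ol u$ is continued along the tangents to $\pm\ell$. For
$t\in(0,1]$, the function $\tau\mapsto\ell(\tau)+\dot\ell(\tau)(t-\tau)$ has
negative derivative in $(0,t)$ and decreases from $\infty$ to $\ell(t)$. For
$|x|>\ell(t)$ we may therefore define $\tau=\tau(x,t)\in(0,t)$ and
$\ol u(x,t)$ by
\begin{equation}\label{out}
|x|=\ell(\tau)+\dot\ell(\tau)(t-\tau),\qquad
\ol u(x,t)=q(\ell(\tau),\tau)+\tfrac12\dot\ell(\tau)^2(t-\tau).
\end{equation}
This is the pair of \cite[Section~2]{LS}, where the notation is $r=3/4\ell$
and $a=\dot\ell/\ell$.

The function $\ol u$ is continuous in $\R\times(0,1]$. Since
$\frac d{d\tau}q(\ell(\tau),\tau)=\frac12\dot\ell(\tau)^2$, differentiating
\eqref{out} gives $\pt_x\ol u=\dot\ell(\tau)\operatorname{sgn}x$ and
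$\pt_t\ol u=-\frac12\dot\ell(\tau)^2$. These agree with the derivatives of $q$
on $|x|=\ell(t)$. Hence $\ol u\in C^1(Q)$ and the first equation of
\eqref{plan} holds pointwise. The second holds because $\ol\rho$ is the
dilation by $\ell(t)$ of a fixed probability density and
$\pt_x\ol u=x\dot\ell/\ell$ on its support.

\subsection*{The energy and the control formula}
At each time,
\begin{equation}\label{mom}
\int_\R\ol\rho^2dx=\frac3{5\ell},\qquad
\int_\R\ol\rho\,(\pt_x\ol u)^2dx=\frac{\dot\ell^2}5,\qquad
\int_\R(\pt_x\ol\rho)^2dx=\frac3{2\ell^3}.
\end{equation}
Thus $(\ol\rho,\pt_x\ol u)$ is admissible for $\ol I$, and \eqref{ell} yields
\begin{equation}\label{Ibar}
\ol I\le J(\ol\rho,\pt_x\ol u)=\tfrac9{20}\Lambda
=\ol u(0,1)-\tfrac12\|\ol\rho\|^2 .
\end{equation}
Note also that $\|\ol\rho\|_*=\frac34\Lambda<\infty$.

The next formula appears in \cite{LT1,LS}. It follows quickly from
\eqref{q}.

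\begin{prop}\label{control}
For $(x,t)\in\R\times(0,1]$, $\ol u(x,t)$ is the minimum of
\[
A_t(\gamma)=\int_0^t\Big[\frac12\dot\gamma(s)^2+\ol\rho(\gamma(s),s)\Big]ds
\]
over all $\gamma\in H^1(0,t)$ with $\gamma(0)=0$ and $\gamma(t)=x$.
\end{prop}

\begin{proof}
By \eqref{q}, $\frac d{ds}q(\gamma(s),s)\le\frac12\dot\gamma^2+\ol\rho(\gamma,s)$,
with equality if $\gamma=c\ell$ and $|c|\le1$. As $s\to0$ we have
$\gamma(s)^2=o(s)$ and $\dot\ell/\ell=O(1/s)$, so $q(\gamma(s),s)\to0$. Hence
\begin{equation}\label{calib}
A_s(\gamma)\ge q(\gamma(s),s)\qquad\text{for }0<s<t,
\end{equation}
with equality for the paths $c\ell$. Letting $s\to t$ proves the claim for
$|x|\le\ell(t)$; at the point $(0,1)$ we use $\gamma(s)^2=o(1-s)$.

By symmetry it remains to treat $x>\ell(t)$. Let $\tau$ be as in \eqref{out}
and $y=\gamma(\tau)$. By \eqref{calib} and $\ol\rho\ge0$,
\[
A_t(\gamma)\ge q(y,\tau)+\frac{(x-y)^2}{2(t-\tau)} .
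\]
The $y$-derivative of the right side is
$\frac{x}{t-\tau}\big(\frac y{\ell(\tau)}-1\big)$. Its minimum is therefore at
$y=\ell(\tau)$ and equals $\ol u(x,t)$. This value is attained by following
$\ell$ up to time $\tau$ and then the tangent, on which $\ol\rho=0$ because
$\ell$ is concave.
\end{proof}

\section{Uniform estimates for the viscous problem}\label{s:est}

In this section $\ep$ and $\eta$ are fixed. We first represent the solution of
the Hamilton--Jacobi equation and prove the usual duality inequality. The two
uniform estimates, Propositions~\ref{upper} and~\ref{transl}, then come from
two explicit competitors.

\subsection*{The equation with a given source}
Let $f\ge0$ be locally Lipschitz in $Q$ and consider
\begin{equation}\label{HJ}
\pt_tU-\ep\pt_x^2U+\tfrac12(\pt_xU)^2=f\ \text{ in }Q,\qquad U(x,0)=x^2/2\eta .
\end{equation}
For $f=0$ a solution is
\[
w(x,t)=\frac{x^2}{2(t+\eta)}+\ep\log\frac{t+\eta}\eta,
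\qquad\text{and}\qquad w(0,1)=\lambda .
\]
Given $(x,t)\in\ol Q$ and a standard Brownian motion $B$, let
\begin{equation}\label{bridge}
X_s=\sqrt{2\ep}\,B_{s+\eta}
+\frac{s+\eta}{t+\eta}\big(x-\sqrt{2\ep}\,B_{t+\eta}\big)
\end{equation}
be the bridge from $0$ at time $-\eta$ to $x$ at time $t$, and set
\[
V[f](x,t)=-2\ep\log\E\exp\Big(-\frac1{2\ep}\int_0^tf(X_s,s)\,ds\Big).
\]
It is clear from this definition that
\begin{equation}\label{contr}
0\le V[f]\le\|f\|_*\qquad\text{and}\qquad
|V[f_1]-V[f_2]|\le\|f_1-f_2\|_* .
\end{equation}

\begin{lem}[Hopf--Cole and Feynman--Kac]\label{FK}
If $U\in C(\ol Q)\cap C^{2,1}(Q)$ solves \eqref{HJ} and is bounded below, then
$U=w+V[f]$. Conversely, if $\|f\|_*<\infty$, then $w+V[f]$ is such a solution.
\end{lem}

\begin{proof}
The function $Z=e^{-U/2\ep}$ is bounded and solves
\begin{equation}\label{Z}
\pt_tZ=\ep\pt_x^2Z-\frac{f}{2\ep}Z,\qquad Z(x,0)=e^{-x^2/4\ep\eta}.
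\end{equation}
It is therefore given by the Feynman--Kac formula. (Apply It\^o's formula
between the times $h$ and $t-h$; since $f\ge0$, bounded convergence lets
$h\to0$.) The datum $Z(\cdot,0)$ is a multiple of the heat kernel at time
$\eta$. Weighting by it the Brownian motion that runs backward from $(x,t)$
gives $e^{-w(x,t)/2\ep}$ times the law of \eqref{bridge}. Thus $U=w+V[f]$.

Conversely, if $\|f\|_*<\infty$, the Feynman--Kac expression is positive and
bounded, and it is continuous in $\ol Q$ by dominated convergence. It solves
\eqref{Z} in Duhamel's form, and hence classically by interior regularity.
\end{proof}

In particular $u=w+V[\rho]$. The Gaussian variable $X_s$ has variance at least
$2\ep s(t-s)/t$, and $\rho(\cdot,s)$ has mass one. Jensen's inequality then
gives $V[\rho]\le\int_0^t(4\pi\ep s(t-s)/t)^{-1/2}ds\le\ep^{-1/2}$. So
\begin{equation}\label{growth}
w\le u\le w+\ep^{-1/2},
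\end{equation}
a crude bound which we use only to justify integrations by parts.

\subsection*{Duality}
Let $(m,\alpha)\in\cB_\ep$ and $L_\alpha=\pt_t-\ep\pt_x^2+\alpha\pt_x$. If
$\varphi\in C(\ol Q)\cap C^{2,1}(Q)$ is constant outside a compact subset of
$\ol Q$, then \eqref{FP} and the weak continuity of $m$ give
\begin{equation}\label{weak}
\varphi(0,1)-\int_\R\varphi(x,0)\,m(dx,0)
=\lim_{h\to0}\int_h^{1-h}\!\!\int_\R m\,L_\alpha\varphi\,dx\,dt .
\end{equation}

\begin{prop}\label{dual}
For $f=\ol\rho$ or $f=\rho$, and for every $(m,\alpha)\in\cB_\ep$,
\begin{equation}\label{duality}
J_\eta(m,\alpha)\ge\lambda+V[f](0,1)-\tfrac12\|f\|^2+\tfrac12\|m-f\|^2 .
\end{equation}
Moreover, $(\rho,\pt_xu)$ belongs to $\cB_\ep$ and attains $I_{\ep,\eta}$, and
\begin{equation}\label{gap}
J_\eta(m,\alpha)\ge I_{\ep,\eta}+\tfrac12\|m-\rho\|^2
\qquad\text{for all }(m,\alpha)\in\cB_\ep .
\end{equation}
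\end{prop}

\begin{proof}
We first bound the energy of $(\rho,\pt_xu)$. This pair solves \eqref{FP}
classically, so \eqref{weak} applies to it. Let $T$ be smooth, concave and
nondecreasing, with $T(s)=s$ for $s\le R$ and $T$ constant for large $s$. By
\eqref{growth} we may take $\varphi=T(u)$, and
\[
L_{\pt_xu}T(u)=T'(u)\big[\rho+\tfrac12(\pt_xu)^2\big]-\ep T''(u)(\pt_xu)^2
\ge\mathbf 1_{\{u\le R\}}\big[\rho+\tfrac12(\pt_xu)^2\big].
\]
Letting $R\to\infty$ we find
\begin{equation}\label{energy}
J_\eta(\rho,\pt_xu)+\tfrac12\|\rho\|^2\le u(0,1)=\lambda+V[\rho](0,1).
\end{equation}
In particular $(\rho,\pt_xu)\in\cB_\ep$.

Now let $(m,\alpha)\in\cB_\ep$. Then $\iint x^2m<\infty$. Indeed,
$\psi=x^2/(1+x^2/R^2)$ satisfies $(\psi')^2\le4\psi$ and $|\psi''|\le2$. So
$M(t)=\int\psi\,m(dx,t)$ satisfies $|\dot M|\le2\ep+M+\int m\alpha^2dx$ and
$M(1)=0$, and Gronwall's lemma bounds $M$ independently of $R$.

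Let $U=w+V[f]$. It solves \eqref{HJ}, and $0\le U\le C(1+x^2)$ by
\eqref{contr} or \eqref{growth}. Here and below $C$ may depend on $\ep$ and
$\eta$ but not on $R\ge1$. Take $\zeta(x)=\zeta_0(x/R)$, where
$\zeta_0\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. Then
\begin{align*}
L_\alpha(\zeta^2U)
&=\zeta^2\big[f+\tfrac12\alpha^2-\tfrac12(\pt_xU-\alpha)^2\big]
-4\ep\zeta\zeta'(\pt_xU-\alpha)-4\ep\zeta\zeta'\alpha+UL_\alpha(\zeta^2)\\
&\le f+\tfrac12\alpha^2+C(1+x^2+\alpha^2)\mathbf 1_{\{|x|\ge R\}},
\end{align*}
by Young's inequality and $|x\zeta'|+|\zeta''|\le C$. Using
$\varphi=\zeta^2U$ in \eqref{weak} and letting $R\to\infty$, we get
\[
U(0,1)\le\int_\R\frac{x^2}{2\eta}\,m(dx,0)+\iint m\big(f+\tfrac12\alpha^2\big)
=J_\eta(m,\alpha)+\tfrac12\|f\|^2-\tfrac12\|m-f\|^2 .
\]
This is \eqref{duality}. For $f=\rho$, together with \eqref{energy}, it gives
$J_\eta(m,\alpha)\ge J_\eta(\rho,\pt_xu)+\frac12\|m-\rho\|^2$, which proves the
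remaining claims.
\end{proof}

\subsection*{The two competitors}
The first competitor is a convolution with the law of the bridge.

\begin{prop}\label{upper}
$I_{\ep,\eta}\le\ol I+\lambda$.
\end{prop}

\begin{proof}
Let $g(\cdot,t)$ be the centered Gaussian density with variance
$v(t)=2\ep(t+\eta)(1-t)/(1+\eta)$, and let $b=x/(t+\eta)$. Since
$\dot v=-2\ep+2v/(t+\eta)$ and $v(1)=0$, the pair $(g,b)$ satisfies
\eqref{FP}. Moreover,
\begin{equation}\label{free}
\int_\R\frac{x^2}{2\eta}\,g(x,0)\,dx+\frac12\iint gb^2
=\frac\ep{1+\eta}\Big(1+\int_0^1\frac{1-t}{t+\eta}\,dt\Big)=\lambda .
\end{equation}
Given $(m,\alpha)\in\cB_0$ with $m(\cdot,0)=\dirac$, define, by convolution in
$x$,
\[
\tilde m=m*g,\qquad \tilde m\tilde\alpha=(m\alpha)*g+m*(gb).
\]
This pair satisfies \eqref{FP}, $\tilde m(\cdot,0)=g(\cdot,0)$ and
$\|\tilde m\|\le\|m\|$. By the Cauchy--Schwarz inequality and
$\int gb\,dx=0$, at almost every time
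\[
\int_\R\tilde m\tilde\alpha^2dx
\le\int_{\R^2}\big(\alpha(y)+b(z)\big)^2m(y)g(z)\,dy\,dz
=\int_\R m\alpha^2dx+\int_\R gb^2dx .
\]
With \eqref{free}, this gives
$I_{\ep,\eta}\le J_\eta(\tilde m,\tilde\alpha)\le J(m,\alpha)+\lambda$.
\end{proof}

The second competitor is a translate of the minimizer. It gives \eqref{key}.

\begin{prop}\label{transl}
$\|\ell\,\pt_x\rho\|^2\le\frac32\Lambda$ and
$\|\rho-\ol\rho\|_*^2\le4\pi\|\rho-\ol\rho\|$.
\end{prop}

\begin{proof}
For $h\in\R$ let
\[
m_h(x,t)=\rho(x-h\ell(t),t),\qquad
\alpha_h(x,t)=\pt_xu(x-h\ell(t),t)+h\dot\ell(t).
\]
Since $\ell\in H^1_0(0,1)$, the pair $(m_h,\alpha_h)$ is in $\cB_\ep$. It has
the same initial measure and the same $L^2$ norm as $\rho$. Only the kinetic
energy changes, and so
\[
J_\eta(m_h,\alpha_h)+J_\eta(m_{-h},\alpha_{-h})
=2I_{\ep,\eta}+h^2\int_0^1\dot\ell^2\,dt .
\]
As $\|m_{-h}-\rho\|=\|m_h-\rho\|$, \eqref{gap} and \eqref{ell} give
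$\|m_h-\rho\|^2\le\frac32\Lambda h^2$. We divide by $h^2$ and let $h\to0$.
Fatou's lemma yields the first claim.

By \eqref{mom}, $\|\ell\,\pt_x\ol\rho\|^2=\frac32\Lambda$. Hence
$d=\rho-\ol\rho$ satisfies $\|\ell\,\pt_xd\|\le\sqrt{6\Lambda}$. For almost
every $t$ we have $d(\cdot,t)\in H^1(\R)$, and so
\[
\|d(\cdot,t)\|_{L^\infty(\R)}
\le\|d(\cdot,t)\|_{L^2(\R)}^{1/2}\,
\|\ell(t)\pt_xd(\cdot,t)\|_{L^2(\R)}^{1/2}\;\ell(t)^{-1/2}.
\]
H\"older's inequality in $t$, with exponents $4$, $4$ and $2$, now gives
\[
\|d\|_*^2\le\|d\|\,\|\ell\,\pt_xd\|\int_0^1\frac{dt}\ell
\le\sqrt{6\Lambda^3}\,\|d\|=4\pi\|d\| .\qedhere
\]
\end{proof}

\section{The convergence: proof of Theorem~\ref{main}}\label{s:conv}

We first pass to the limit with the source frozen at $\ol\rho$. For this we
use the Laplace principle in the following form. Let
$\Omega=\{\omega\in C([0,2]):\omega(0)=0\}$, let $K\subset\R^3$, and let $F$ be
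bounded and continuous on $K\times\Omega$. If $p_n\to p$ in $K$ and
$\ep_n\to0$, then
\begin{equation}\label{laplace}
-2\ep_n\log\E\exp\Big(-\frac{F(p_n,\sqrt{2\ep_n}\,B)}{2\ep_n}\Big)\to
\inf_{\omega\in\Omega\cap H^1}\Big[F(p,\omega)+\frac12\int_0^2\dot\omega^2ds\Big].
\end{equation}
This is Schilder's theorem combined with Varadhan's lemma, applied to the pairs
$(p_n,\sqrt{2\ep_n}B)$, which are exponentially equivalent to
$(p,\sqrt{2\ep_n}B)$; see \cite[Theorems 5.2.3, 4.3.1 and 4.2.13]{DZ}.

\begin{lem}\label{frozen}
As $\ep,\eta\to0$, $V[\ol\rho]\to\ol u-x^2/2t$ locally uniformly in
$\R\times(0,1]$.
\end{lem}

\begin{proof}
For $p=(x,t,\eta)\in K=\R\times(0,1]\times[0,1]$ and $\omega\in\Omega$, let
\[
\gamma(s)=\omega(s+\eta)+\frac{s+\eta}{t+\eta}\big(x-\omega(t+\eta)\big),
\qquad F(p,\omega)=\int_0^t\ol\rho(\gamma(s),s)\,ds .
\]
Since $\ol\rho$ is continuous in $Q$ and $\|\ol\rho\|_*<\infty$, $F$ is bounded
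and, by dominated convergence, continuous. If
$p_n=(x_n,t_n,\eta_n)\to(x,t,0)$, the left side of \eqref{laplace} is
$V[\ol\rho](x_n,t_n)$ with parameters $\ep_n,\eta_n$.

For $\eta=0$ the path $\gamma$ joins $0$ to $x$, and
\[
\int_0^t\dot\gamma^2ds-\frac{x^2}t
=\int_0^t\dot\omega^2ds-\frac{\omega(t)^2}t\le\int_0^2\dot\omega^2ds .
\]
Equality holds if $\omega=0$ on $[t,2]$, and every $H^1$ path from $0$ to $x$
comes from such an $\omega$. By Proposition~\ref{control}, the right side of
\eqref{laplace} is $\ol u(x,t)-x^2/2t$. The sequences were arbitrary and
$\ol u$ is continuous, so the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the energies and the densities.}
Apply \eqref{duality} with $f=\ol\rho$ to the minimizer $(\rho,\pt_xu)$, then
Proposition~\ref{upper}, then \eqref{Ibar}. This gives
\[
V[\ol\rho](0,1)-\tfrac12\|\ol\rho\|^2+\tfrac12\|\rho-\ol\rho\|^2
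\le I_{\ep,\eta}-\lambda\le\ol I\le\ol u(0,1)-\tfrac12\|\ol\rho\|^2 .
\]
By Lemma~\ref{frozen}, $V[\ol\rho](0,1)\to\ol u(0,1)$. Therefore
$\|\rho-\ol\rho\|\to0$ and
$I_{\ep,\eta}-\lambda\to\ol I=\frac9{20}\Lambda=\frac3{10}(3\pi)^{2/3}$, which
is (ii). By Proposition~\ref{transl}, also $\|\rho-\ol\rho\|_*\to0$.

\smallskip
\emph{Step 2: the potentials.}
Since $u=w+V[\rho]$, \eqref{contr} gives
\[
\sup_{\ol Q}\big|u-w-V[\ol\rho]\big|\le\|\rho-\ol\rho\|_*\to0 .
\]
Also $w-\lambda=\frac{x^2}{2(t+\eta)}+\ep\log\frac{t+\eta}{1+\eta}\to\frac{x^2}{2t}$
locally uniformly in $\R\times(0,1]$. By Lemma~\ref{frozen},
$u-\lambda\to\ol u$ locally uniformly in $\R\times(0,1]$.

\smallskip
\emph{Step 3: the gradients.}
Let $0\le\psi\in C_c^\infty(\R\times(0,1])$. Multiply the equation for
$u-\lambda$ by $\psi$, integrate over $\{t<1-h\}$ and let $h\to0$. The result is
\[
\frac12\iint\psi\,(\pt_xu)^2
=\iint\big[\psi\rho+(u-\lambda)(\pt_t\psi+\ep\pt_x^2\psi)\big]
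-\int_\R(u(x,1)-\lambda)\,\psi(x,1)\,dx .
\]
The same identity holds for $(\ol u,\ol\rho)$ with $\ep=\lambda=0$. By Steps 1
and 2,
\[
\iint\psi\,(\pt_xu)^2\to\iint\psi\,(\pt_x\ol u)^2<\infty .
\]
Thus $\pt_xu$ is bounded in $L^2_{\rm loc}(\R\times(0,1])$, and by Step 2 it
converges weakly there to $\pt_x\ol u$. The convergence of the weighted norms
makes the convergence strong. This completes (i).

\smallskip
\emph{Step 4: the weighted gradients.}
Assume that $\lambda\to0$. By Steps 1 and 3,
$\sqrt\rho\,\pt_xu\to\sqrt{\ol\rho}\,\pt_x\ol u$ in $L^1_{\rm loc}(Q)$. Since
$I_{\ep,\eta}=J_\eta(\rho,\pt_xu)$ and, by Step 1,
$\ol I=J(\ol\rho,\pt_x\ol u)$, we have
\[
\|\sqrt\rho\,\pt_xu\|^2\le2I_{\ep,\eta}-\|\rho\|^2
\to2\ol I-\|\ol\rho\|^2=\|\sqrt{\ol\rho}\,\pt_x\ol u\|^2 .
\]
The convergence therefore holds weakly in $L^2(Q)$, and the upper limit of the
norms is at most the norm of the limit. So it is strong, which is (iii).
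\end{proof}

\appendix
\section{Well-posedness of the viscous system}

Fix $\ep$ and $\eta$. Two solutions of \eqref{visc} have the same density by
Proposition~\ref{dual}, and then the same potential by Lemma~\ref{FK}.

For existence we use the dual problem, as is customary in the weak-noise
theory; compare \cite{T}. Let $X$ be the bridge \eqref{bridge} ending at
$(x,t)=(0,1)$. Its marginals are the Gaussians $g$ of Proposition~\ref{upper},
and $\|g\|+\|g\|_*<\infty$. On the cone of nonnegative $f\in L^2(Q)$, the map
$f\mapsto V[f](0,1)$ is concave by H\"older's inequality. It is continuous and
at most $\|g\|\|f\|$, by Jensen's inequality and the bound
$\E\int_0^1|\phi(X_s,s)|\,ds\le\|g\|\|\phi\|$ for $\phi\in L^2(Q)$. Hence
$V[f](0,1)-\frac12\|f\|^2$ has a maximizer $\rho$ in the cone.

Let $m(\cdot,t)$ be the law of $X_t$ under the probability measure with density
proportional to $\exp(-\frac1{2\ep}\int_0^1\rho(X_s,s)\,ds)$. Then
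$m\in C([0,1];\cP)$, $m(\cdot,1)=\dirac$ and $0\le m\le Cg$. The right
derivative of the functional along $\rho+r(m-\rho)$ at $r=0$ is
$\|m-\rho\|^2$, and it cannot be positive. Thus $\rho=m\le Cg$.

Set $u=w+V[\rho]$ and $Z=e^{-u/2\ep}$. With $G$ the kernel of
$\pt_t-\ep\pt_x^2$, set also
\[
W(x,t)=G(x,1-t)\,
\E\Big[\exp\Big(-\frac1{2\ep}\int_t^1\rho(X_s,s)\,ds\Big)\,\Big|\,X_t=x\Big].
\]
The Markov property of the bridge gives $\rho=ZW/Z(0,1)$. By the Feynman--Kac
formula, $Z$ and $W$ are positive, locally bounded distributional solutions in
$Q$ of
\[
\pt_tZ=\ep\pt_x^2Z-\frac\rho{2\ep}Z,\qquad
-\pt_tW=\ep\pt_x^2W-\frac\rho{2\ep}W .
\]
Repeated use of interior regularity shows that $Z$, $W$ and $\rho$ are smooth
in $Q$. Since $\|\rho\|_*<\infty$, Lemma~\ref{FK} shows that $u$ is continuous
in $\ol Q$, bounded below, and solves the first line of \eqref{visc}. Finally,
\[
\pt_t(ZW)+\ep\pt_x^2(ZW)=2\ep\,\pt_x(W\pt_xZ)=-\pt_x(ZW\pt_xu),
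\]
which is the second equation.

\end{document}
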